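\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Lhat}{\hat\Lambda}
\newcommand{\Lrat}{\Lambda_{\mathrm{rat}}}
\newcommand{\Lalg}{\Lambda_{\mathrm{alg}}}
\newcommand{\Zrat}{Z^{\mathrm{rat}}}
\newcommand{\Zbr}{Z^{\mathrm{br}}}
\newcommand{\Hair}{\operatorname{Hair}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bch}{\operatorname{bch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
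\newcommand{\e}{\epsilon}
\newcommand{\nat}{\mathbin{\natural}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\fact}[2]{\medskip\noindent{\bf Fact #1.}\quad #2\smallskip}

\begin{document}

\title[An algebraic form of the Kontsevich integral]{An algebraic form of the Kontsevich integral of links with vanishing Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K10, 57K31}
\keywords{Kontsevich integral, Milnor invariants, homology boundary links, Cohn localization}

\begin{abstract}
Rozansky's conjecture, proved by Kricker for knots and by Garoufalidis and Kricker for boundary links, sums each loop order of the Kontsevich integral into rational functions. A summation of this kind can exist only if the Milnor invariants of the link vanish. We settle the question for this whole class. With rational functions of the meridians the conjecture is false, already for a slice homology boundary link of two components in $S^3$. With rational functions of the elements of the link group, which are algebraic functions of the meridians, it is true for every link with vanishing Milnor invariants in an integral homology sphere. The sum is given by an invariant that we construct for all string links equipped with a homomorphism, trivial on the longitudes, to an arbitrary group.
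\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rozansky's conjecture for knots and boundary links}

The graphs with a fixed number of loops in the Kontsevich integral form an infinite series. Rozansky conjectured that for a knot each of these series sums to a rational function \cite{R1}. Kricker proved this \cite{Kr}. Garoufalidis and Kricker extended the result to boundary links and lifted the sum to an invariant $\Zrat$ \cite[Theorem 14]{GK}. Let us recall the statement in a way that leaves room for other functions.

Let $L$ be an oriented, zero-framed link of $g$ components in an integral homology sphere $M$. Its Kontsevich integral $Z(M,L)$, in the \AA rhus normalization \cite{A}, lies in $\A(\circledast_H)$. This is the completed space of unitrivalent graphs with legs colored by $H=\{h_1,\dots,h_g\}$, modulo the AS, IHX and link relations. We write $\nu(h)$ for the value of the unknot.

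Put $\Lhat=\Q\langle\langle h_1,\dots,h_g\rangle\rangle$, and let $\e$ denote the constant term. An element of $\Lhat$ written on an oriented edge is called a \emph{bead}. The map $\Hair$ replaces each monomial of a bead by the corresponding row of legs. If $T$ is a square matrix over $\Lhat$ with $\e T$ invertible, $\chi(T)$ denotes the series of wheels given by a circle with the bead $\tr\log((\e T)^{-1}T)$.

For a subring $R\subset\Lhat$, an \emph{$R$-form} of the Kontsevich integral is an equality
\begin{equation}\label{eq.form}
Z(M,L)=\nu(h_1)\cdots\nu(h_g)\,\exp\big(-\tfrac12\chi(T)\big)\,\Hair(z).
\end{equation}
Here $T$ is a matrix over $R$, and $z$ is the exponential of a series of connected trivalent graphs with beads in $R$, with \emph{finitely many} terms in each loop order. Products of graphs are disjoint unions.

Let $F$ be the free group on $t_1,\dots,t_g$. The rule $t_i=e^{h_i}$ embeds $F$, and its pronilpotent completion $\hat F$, in $\Lhat$. For a group $G$, let $R_G$ be the Cohn localization of $\Q G$ at the matrices with invertible augmentation. The image $\Lrat$ of $R_F$ in $\Lhat$ is the ring of rational functions in the noncommuting variables $t_i$. The theorem of Garoufalidis and Kricker gives a $\Lrat$-form for every boundary link.

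\subsection{How far does the conjecture extend?}

The right side of \eqref{eq.form} contains no trees, and the trees in the Kontsevich integral record the Milnor invariants \cite{HM}. For this reason \cite[Section 1.3]{GK} singles out the links with vanishing Milnor invariants as the natural range of the conjecture, before restricting to boundary links. The larger class contains all sublinks of homology boundary links and all slice links.

As far as we know, \eqref{eq.form} has not been established beyond boundary links. Later work refined the theory for knots \cite{Les,Mou,AM} and made the Kontsevich integral in a handlebody functorial \cite{HaM}. A second conjecture of Rozansky \cite{R2} concerns a different invariant, for links with nonzero Alexander polynomial.

\subsection{The main results of the paper}

Let $\Lalg\supset\Lrat$ be the ring of algebraic power series in the noncommuting variables $t_i-1$; see Section \ref{sub.alg}.

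\begin{theorem}\label{thm.1}
For a link $L$ in an integral homology sphere $M$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] All Milnor invariants of $L$ vanish.
\item[\rm(b)] $Z(M,L)$ has a $\Lalg$-form.
\item[\rm(c)] $Z(M,L)$ is represented by a series of graphs with no tree components.
\end{itemize}
When they hold, the matrix and the beads can be taken in the image of $R_G$, where $G$ is the fundamental group of zero surgery on $L$.
\end{theorem}

The form comes from an invariant. A \emph{$G$-string link} is a framed string link in a homology ball, with a homomorphism from its group to $G$ that kills the longitudes. Let $\A^{\mathrm{gp}}(R_G)$ be the group of exponentials of series of connected trivalent graphs with beads in $R_G$, and put
\[
\A^0(G)=\big(K_1(R_G)/K_1(\Q G)\big)\times\A^{\mathrm{gp}}(R_G),
\]
where we divide by the image of $K_1(\Q G)$. We write this abelian group multiplicatively. A homomorphism $\rho\colon G\to\hat F$ extends to $R_G\to\Lhat$, and we set $\Hair_\rho([T],z)=\exp(-\frac12\chi(\rho T))\Hair(\rho z)$.

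\begin{theorem}\label{thm.2}
For every group $G$ there is an invariant $\Zrat$ of $G$-string links, with values in $\A^0(G)$, such that:
\begin{itemize}
\item[\rm(a)] $\Zrat$ is natural in $G$ and multiplicative under juxtaposition.
\item[\rm(b)] If $X$ has a surgery presentation $C$ that is null in $G$, then $\Zrat(X)$ is the Gaussian integral $Z(C)$ of \eqref{eq.ZC}.
\item[\rm(c)] If $X$ has closure $(M,L)$, and $\rho\colon G\to\hat F$ sends the meridians of $X$ to $t_1,\dots,t_g$, then
\[
Z(M,L)=\nu(h_1)\cdots\nu(h_g)\,\Hair_\rho\Zrat(X).
\]
\end{itemize}
\end{theorem}

For $G=F$, the graph part in (b) is given by the formula of Garoufalidis and Kricker, before they divide by their wrapping relations. Our last result says that the change of ring in Theorem \ref{thm.1} is unavoidable.

\begin{theorem}\label{thm.3}
There is a slice homology boundary link of two components in $S^3$ whose Kontsevich integral has no $\Lrat$-form. In particular, its Kontsevich integral differs from that of every boundary link.
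\end{theorem}

\subsection{The steps of the proof}

The method of \cite{Kr,GK} unties a boundary link by surgery on nullhomotopic curves in the complement of an unlink. Other links cannot be untied in this way. We proceed as follows.

\fact{1}{Extra trivial components can carry the missing generators.}

After adding split strands, a $G$-string link can be untied by curves that are null in $G$, provided that a class $\theta\in H_3(G)$ vanishes. The untying is unique up to Kirby moves and a class in $H_4(G)$. See Section \ref{sec.surgery}.

\fact{2}{Kirby moves change the integrand by total derivatives.}

This is shown in Sections \ref{sec.gauss} and \ref{sec.integrand}. It allows us to integrate only partially, and so to postpone all denominators.

\fact{3}{Both homology classes can be removed.}

Pure braids realize every value of $\theta$. The partial integral of a pure braid has beads in the group ring. We define it over an acyclic group containing $G$ and show that it descends to $G$. See Sections \ref{sec.braids} and \ref{sec.def}.

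\fact{4}{The comparison with $Z$ takes place in free nilpotent groups.}

There $\theta$ vanishes by a theorem of Igusa and Orr. See Section \ref{sec.compare}.

\fact{5}{The one-loop part determines a plane curve.}

The weight systems of all the algebras $\mathfrak u(n)$ together compute the moments of a measure on this curve. The curve is rational if there is a $\Lrat$-form. In our example it is not. See Section \ref{sec.example}.

\subsection{Related work and open ends}

Our integrand is that of \cite{Kr,GK}, and our Gaussian calculus is that of \cite{A}. Beads in an arbitrary group ring appear in \cite{GL}. Audoux and Moussard \cite{AM} refine $\Zrat$ for knots by keeping the legs of the integrand, which is close in spirit to our partial integration. Embedding a group in an acyclic one to remove a bordism obstruction is an idea from index theory \cite{CM,CW}. The role of equations over the free group in the study of Milnor invariants goes back to Levine \cite{Le}. A recent preprint \cite{SP} proves the strong parafree conjecture. It gives a shorter route to Theorem \ref{thm.1} (Remark \ref{rem.parafree}), but our proofs do not use it.

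Two parts of \cite{GK} are not extended here. Theorems \ref{thm.1} and \ref{thm.3} concern closed links, but our $\Zrat$ is an invariant of string links, and we do not describe how it varies among string links with the same closure. Nor do we prove a universal property with respect to the null move.

\section{A surgery view of $G$-string links}\label{sec.surgery}

\subsection{String links}

Let $D_N$ be a disk with $N$ holes in a vertical column. The $j$th \emph{gluing site} is the horizontal segment from the $j$th hole to the right edge. Put $H_N=D_N\times[0,1]$, with a base point on the left edge. Its fundamental group $F_N$ is free on the meridians $t_j$, which are dual to the gluing sites. The handlebody $H_N$ is the exterior of the trivial string link. It lies in the complement of an unlink $\mathcal O$ whose $j$th component encircles the $j$th gluing site.

We identify a framed string link with its exterior $X$. Thus $\partial X=\partial H_g$ and $H_*(X,D_g\times\{i\})=0$ for $i=0,1$. Every link in an integral homology sphere is the closure of a string link. The closed manifold $\hat X=X\cup-H_g$ is obtained by surgery on the closure, and $\pi_1\hat X$ is $\pi_1X$ modulo the longitudes. So a $G$-string link comes with a homomorphism $\phi\colon\pi_1\hat X\to G$. Put
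\[
\theta(X)=\phi_*[\hat X]\in H_3(G).
\]
Homology has integer coefficients unless stated otherwise.

The \emph{juxtaposition} $X\nat X'$ places the holes of $X'$ below those of $X$. Its closed manifold is $\hat X\#\hat X'$, so $\theta$ is additive. A \emph{$G$-braid} is a $G$-string link that is a framed pure braid in $D^2\times[0,1]$.

To \emph{stabilize} $X$, drill finitely many new holes, at any levels, in a collar of the right edge. These holes are called \emph{auxiliary}. Each one adds a summand $S^1\times S^2$ to $\hat X$, and we extend $\phi$ by arbitrary values on the new meridians. This does not change $\theta$.

\subsection{Presentations}

Let $C\subset H_N$ be a framed oriented link, and let $\psi\colon F_N\to G$ kill its components. Let $X_C$ be the result of surgery on $C$, and let $V_C$ be the trace of the surgery. Then $\partial V_C=\hat X_C$, and $\psi$ factors through $\pi_1V_C$. This gives a homomorphism $\pi_1\hat X_C\to G$.

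\begin{definition}
A \emph{presentation} of a $G$-string link $X$ is a pair $(C,\psi)$ as above, with a diffeomorphism rel boundary from $X_C$ to a stabilization of $X$ that respects the homomorphisms to $G$.
\end{definition}

The linking matrix of a presentation is unimodular. A hole is \emph{idle} if $C$ does not meet its gluing site. By adding idle holes, we may assume that two presentations $C,C'$ of $X$ present the same stabilization. Then the closed $4$-manifold $V_C\cup-V_{C'}$ defines a class $d(C,C')\in H_4(G)$. It is additive under juxtaposition and is unchanged by further idle holes.

\begin{lemma}\label{lem.exist}
\begin{itemize}
\item[\rm(a)] $X$ has a presentation if and only if $\theta(X)=0$.
\item[\rm(b)] Every class in $H_4(G)$ is $d(C,\emptyset)$ for some presentation $C$ of the string link with no strands.
\item[\rm(c)] Every class in $H_3(G)$ is $\theta(B)$ for some $G$-braid $B$.
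\end{itemize}
\end{lemma}

\begin{proof}
We use a standard argument; compare \cite{CGO}. Since $\Omega_3(BG)=H_3(G)$, we have $\theta(X)=0$ exactly when $\hat X$ bounds a connected $4$-manifold $V$ over $G$. A presentation gives such a manifold for a stabilization.

Conversely, view $V$ as a cobordism rel boundary from $H_g$ to $X$, with handles of index $1$, $2$ and $3$. Stabilize both ends, sending the new meridians to generators of the image of $\pi_1V$ in $G$. The core of each $1$-handle can now be closed up, by a path in the lower end, to a circle that is trivial in $G$. Surgery on this circle trades the $1$-handle for a $2$-handle. Treat the $3$-handles in the same way from the upper end. The result is the trace of a presentation. It is bordant over $G$, rel boundary, to the stabilized $V$. This proves (a).

For (b), represent the class by a closed connected $4$-manifold, remove a ball, and apply the same construction. For (c), represent the class by a closed connected $3$-manifold. Every such manifold is surgery on the closure of a framed pure braid, that is, it has an open book with planar pages \cite{Li}, \cite[Section 10K]{Ro}.
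\end{proof}

\subsection{Kirby calculus}

A \emph{circle move} adds to $C$ a framed knot $C_0$ that is null in $G$, together with a small zero-framed meridian $C_1$ of it. On $V_C$ this is an interior surgery on the circle $C_0$; see \cite[Sections 5.2 and 5.4]{GS}.

\begin{proposition}\label{prop.kirby}
If $d(C,C')=0$, then after adding idle holes $C$ and $C'$ are related by isotopies, orientation reversals, handle slides, blow-ups, circle moves and their inverses.
\end{proposition}

\begin{proof}
We use the Fenn--Rourke theorem for a manifold with connected boundary \cite[Theorem 2.2]{HW}. It says that $C$ and $C'$ are related by handle slides and blow-ups if the following hold. The results of surgery are identified rel boundary. There is an isomorphism $\pi_1V_C\cong\pi_1V_{C'}=P$ compatible with the maps from $\pi_1H_N$ and from $\pi_1X_C$. Finally, $V_C\cup-V_{C'}$ represents zero in $H_4(P)$.

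Put $Y=V_C\cup-V_{C'}$. Homology commutes with filtered colimits. So $\pi_1Y\to G$ factors through a finitely presented group $P$ with $[Y]=0$ in $H_4(P)$. Add idle holes so that $F_N\to P$ is onto. Its kernel is normally generated by finitely many elements. Perform a circle move on each of them, in both $C$ and $C'$. Both traces now have fundamental group $P$, compatibly with all the maps. The class of $Y$ in $H_4(P)$ has not changed, so the theorem applies.
\end{proof}

\section{A partial version of the \AA rhus integral}\label{sec.gauss}

\subsection{Diagrams and Gaussians}

Let $R$ be $\Q G$ or $R_G$, with the involution induced by inversion in $G$. We write $T^*$ for the conjugate transpose of a matrix $T$.

For a set $S$ of variables, $\A(\star_S;R)$ is the space of unitrivalent graphs with legs colored by $S$ and beads in $R$. The relations are AS, IHX, linearity, orientation reversal, and the Vertex Invariance relation, which pushes an element of $G$ past a trivalent vertex \cite[Section 3.3]{GK}. We require every component to have a trivalent vertex. The degree is the number of trivalent vertices, and an element is a finite combination in each degree.

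A leg labeled $\sum r_ix_i$ stands for the sum of the legs colored $x_i$ with beads $r_i$. This gives a meaning to linear substitutions.

Struts are recorded separately, and $x\cdot rx'$ denotes a strut with bead $r$. A \emph{Gaussian} is an expression $e^QY$, where $Q$ is a finite combination of struts and $Y\in\A(\star_S;R)$. Some variables $x_i$ are declared to be integration variables. If $\xi$ is like $Y$ but has one extra leg marked $*$, put
\[
\dv_{x_i}(e^Q\xi)=e^Q\Big(\xi\big|_{*\to\partial Q/\partial x_i}+\text{all ways of gluing $*$ to an $x_i$-leg of $\xi$}\Big).
\]
This preserves the degree. We write $\Phi\sim\Phi'$ if two Gaussians have the same $Q$ and differ by a sum of such \emph{total derivatives}. The relation $\sim$ is preserved by invertible linear substitutions in $x$, and by setting other variables to zero.

We write $\langle\kappa(a),\Phi(\partial a)\rangle$ for the sum of all ways of gluing all $a$-legs of $\kappa$ to all $\partial a$-legs of $\Phi$.

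\begin{lemma}\label{lem.pair}
Let $\kappa(x,a)$ be a Gaussian with no strut joining two $a$-legs, and let $\Phi$ be a Gaussian in which these variables $x$ do not occur. Then $\langle\kappa,\Phi\rangle$ is a Gaussian, and $\kappa\sim\kappa'$ implies $\langle\kappa,\Phi\rangle\sim\langle\kappa',\Phi\rangle$. If $\kappa=e^{q(x)+a\cdot Sx}$, then $\langle\kappa,\Phi\rangle=e^{q(x)}\Phi|_{\partial a=Sx}$.
\end{lemma}

\begin{proof}
The struts $a\cdot Sx$ merely relabel the legs of $\Phi$. Every other gluing involves a component with a trivalent vertex, so there are finitely many in each degree. Gluing a marked leg to the $x$-legs commutes with gluing $a$-legs to $\partial a$-legs.
\end{proof}

\subsection{Reduction to the parameters}

From now on let
\[
Q=\tfrac12\,x\cdot Wx+x\cdot Jv,\qquad W=W^*,
\]
with integration variables $x$ and parameters $v=(v_1,\dots,v_N)$. For an $N\times N$ matrix $K$ over $R$, put
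\[
p=\partial Q/\partial x=Wx+Jv,\qquad w=v+KJ^*x,\qquad W_K=W-JKJ^*.
\]
Then $p=W_Kx+Jw$. We call $Q$ \emph{$K$-regular} if $W_K$ is invertible over $R$. Equivalently, $(p,w)$ is an invertible linear change of $(x,v)$. In that case put $\mu_K=J^*W_K^{-1}J$. This matrix is characterized by
\begin{equation}\label{eq.mu}
J^*x\equiv-\mu_Kw\pmod{p}.
\end{equation}

\begin{lemma}\label{lem.wick}
If $Q$ is $K$-regular, then $e^QY\sim e^Qy_K(w)$ for a unique $y_K\in\A(\star_w;R)$. If $Y$ is the exponential of a series of connected graphs, so is $y_K$.
\end{lemma}

\begin{proof}
Write $Y$ in terms of $p$-legs and $w$-legs. Consider a graph with a $p_i$-leg. Modulo a total derivative, it equals the sum of all ways of gluing that leg to another leg, with the bead $-\partial\ell/\partial x_i$, where $\ell$ is the label of the other leg. Existence follows by induction on the number of $p$-legs.

The result is the sum over all partial pairings of the legs in which every $p$-leg is paired and every pair contains a $p$-leg. For a pair of two $p$-legs, the two ways of reading the bead agree, because $W=W^*$. So this sum is a well-defined linear map. It kills total derivatives and fixes graphs with only $w$-legs, which proves uniqueness. A sum over pairings factors over the components of the glued graph, which gives the last statement.
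\end{proof}

For $K=0$ we have $w=v$. The value $y_0|_{v=0}$ is obtained by gluing the $x$-legs of $Y|_{v=0}$ in pairs, with beads $-W^{-1}$. This is the rational Gaussian integral of \cite[Section 5]{GK}.

We can recover it from other values of $K$. Since $W_K^*-W_K=J(K-K^*)J^*$, the matrix $\mu=\mu_K$ satisfies
\begin{equation}\label{eq.herm}
\mu-\mu^*=\mu^*(K-K^*)\mu .
\end{equation}
Let $K,\mu$ be any matrices over $\Q G$ that satisfy \eqref{eq.herm} and $\e K=0$. Then $1+K\mu$ is invertible over $R_G$, and $\mu(1+K\mu)^{-1}$ is Hermitian. For an exponential $y$ of connected graphs with $w$-legs, define
\[
\Pi(K,\mu,y)=\Big([1+K\mu],\ \text{all ways of gluing the legs of $y$ in pairs with beads }-K\mu(1+K\mu)^{-1}K^*\Big).
\]
This is an element of $\A^0(G)$, and $\Pi$ is multiplicative under block sums.

\begin{lemma}\label{lem.Pi}
Let $e^QY$ be $K$-regular over $\Q G$, with $\e K=0$ and $Y$ an exponential of connected graphs. Then $W$ is invertible over $R_G$, and $([W],y_0|_{v=0})=\Pi(K,\mu_K,y_K)$.
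\end{lemma}

\begin{proof}
We have $W=W_K(1+W_K^{-1}JKJ^*)$. The first factor is invertible over $\Q G$. The second has the same class in $K_1$ as $1+K\mu_K$. Also $WW_K^{-1}J=J(1+K\mu_K)$, so $J^*W^{-1}J=\mu_K(1+K\mu_K)^{-1}$. Now set $v=0$ in $e^QY\sim e^Qy_K(w)$. Then $w=KJ^*x$, and integration glues two $w$-legs with the bead $-KJ^*W^{-1}JK^*$.
\end{proof}

\section{An invariant of links in a handlebody}\label{sec.integrand}

\subsection{The integrand}

Fix a rational even associator. Let $C\subset H_N$ have unimodular linking matrix, let $\psi$ kill its components, and choose a base point on each component.

The construction of \cite[Section 4]{GK} slices a diagram of $C$ in $D_N$ into $q$-tangles and composes their Kontsevich integrals. At the level of a hole, the strands to its left and those to its right are bracketed separately. Each strand crossing the $j$th gluing site receives the bead $t_j^{\pm1}$. A copy of $\nu$ is inserted in each component, and the components are cut at their base points.

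We make one change: in place of $t_j$ we insert $e^{v_j}\psi(t_j)$. Here $e^{v_j}$ is an exponential of $v_j$-colored legs attached to the strand. The beads along a component multiply to $1$, so they can be pushed off the skeleton. Symmetrize the $i$th arc into legs colored $x_i$. Finally divide by $c_+^{\sigma_+}c_-^{\sigma_-}$, where $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix, and $c_\pm$ are the Gaussian integrals of the $\pm1$-framed unknots. Call the result $\Phi_C$.

We use three properties from \cite[Sections 4 and 5.4]{GK}. The third is the handle slide formula of \cite[Proposition 1]{LMMO}.
\begin{itemize}
\item[(i)] $\Phi_C$ is group-like and is an isotopy invariant of the based link.
\item[(ii)] Moving a base point is a composite of two operations. One pushes an element of $G$ onto all $x_i$-legs. The other concatenates two arcs of a group-like element in the opposite order.
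\item[(iii)] Up to (ii), sliding $C_i$ over $C_j$ doubles the $j$th arc and concatenates one copy with the $i$th arc.
\end{itemize}
The proofs use two facts about the label at a gluing site. Placed on all strands, it commutes with diagrams without beads. It is duplicated when a strand is doubled. Both hold for $e^{v_j}\psi(t_j)$.

Associators and $\nu$ contribute no struts, and a crossing contributes half a chord. So $\Phi_C=e^QY$ is a Gaussian over $\Q G$ with
\begin{equation}\label{eq.WJ}
W=\tfrac12\big(W^++(W^+)^*\big),\qquad J_{ij}=\psi(\partial C_i/\partial t_j).
\end{equation}
Here $J$ is the matrix of Fox derivatives. The entry $W^+_{ij}$ is the signed sum over the crossings of $C_i$ above $C_j$, in a blackboard framed diagram. Each crossing is weighted by the element of $G$ read along $C_i$ from its base point and then back along $C_j$. In particular $\e W$ is the linking matrix, so $W$ is invertible over $R_G$.

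We write $y_K(C)$ and $\mu_K(C)$ for the data of Section \ref{sec.gauss}, and put
\begin{equation}\label{eq.ZC}
z(C)=y_0(C)|_{v=0},\qquad Z(C)=([W],z(C))\in\A^0(G).
\end{equation}
These are natural in $G$. They are multiplicative under juxtaposition when $K$ is block diagonal. An idle hole does not change $\Phi_C$. It adds a zero row and column to $\mu_K$, and the corresponding row and column of $K$ play no role.

\subsection{The trivial group}

For $G=1$, the \AA rhus integral of $\Phi_C$ over $x$ is
\[
I_C(v)=\exp\big(-\tfrac12\,v\cdot\mu_0v\big)\,y_0(v).
\]
The Kontsevich integral of the Long Hopf Link is $e^h$ on the long strand times $\nu(h)$, modulo link relations on $h$ \cite{BLT}. Applying this at each gluing site, as in \cite[Section 7.2]{GK}, gives
\begin{equation}\label{eq.hopf}
Z(S^3_C,\mathcal O)=\nu(h_1)\cdots\nu(h_N)\,I_C(h)
\end{equation}
modulo link relations. This step makes no assumption on the homotopy classes of the components of $C$.

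\subsection{Invariance under the Kirby moves}

\begin{proposition}\label{prop.inv}
Let $C,C'\subset H_N$ present the same stabilization of a $G$-string link, with $d(C,C')=0$. Let $K$ be a matrix over $R=\Q G$ or $R_G$. If $C$ is $K$-regular, then so is $C'$, and
\[
y_K(C)=y_K(C'),\qquad \mu_K(C)=\mu_K(C').
\]
Moreover, $Z(C)=Z(C')$.
\end{proposition}

\begin{proof}
Extend $K$ by zero over any new idle holes. We check the moves of Proposition \ref{prop.kirby}, and changes of base points.

\emph{Linear moves.} Suppose that $\Phi_{C'}\sim\Phi_C(Sx,v)$ with $S$ invertible over $\Q G$. Then $W'=S^*WS$ and $J'=S^*J$. The substitution takes $w$ to $w'$ and total derivatives to total derivatives. So regularity, $y_K$, $\mu_K$ and $[W]$ are unchanged. This covers orientation reversal and the first operation in (ii). We show next that the other operation in (ii), and handle slides, are also of this kind.

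\emph{Base points.} Let $\Phi(\partial a,\partial b)$ be the symmetrization of an element with two separate arcs. Its two concatenations are the pairings of $\Phi$ with $e^{x\cdot\bch(a,b)}$ and with $e^{x\cdot\bch(b,a)}$. Here $\bch(a,b)=\log(e^ae^b)$ is written as a series of rooted trees \cite[Part II, Proposition 5.4]{A}. The series $\beta_\tau=e^{-\tau\ad a}\bch(a,b)$ joins $\bch(a,b)$ to $\bch(b,a)$ for $0\le\tau\le1$, and its linear part is always $a+b$. We have
\[
\frac{d}{d\tau}e^{x\cdot\beta_\tau}=-\big(x\cdot[a,\beta_\tau]\big)e^{x\cdot\beta_\tau}=-\dv_x\Big(\big(x\cdot[a,*]\big)e^{x\cdot\beta_\tau}\Big).
\]
In the last expression, gluing $*$ to the displayed $x$ gives a loop with trivial bead, which vanishes by AS. Everything is polynomial in $\tau$ in each degree. Integrate over $\tau$ and apply Lemma \ref{lem.pair}.

\emph{Handle slides.} By (iii), $\Phi_{C'}$ is the pairing of $\Phi_C|_{x_i=\partial a,\,x_j=\partial b}$ with $e^{x_i\cdot\bch(a,b)+x_j\cdot b}$. The latter differs from $e^{x_i\cdot(a+b)+x_j\cdot b}$ by terms whose strutless part has a $b$-leg and no $x_j$-leg. Marking one $b$-leg exhibits each such term as a total $x_j$-derivative. By Lemma \ref{lem.pair}, $\Phi_{C'}$ is equivalent to $\Phi_C$ with $x_j$ replaced by $x_i+x_j$.

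\emph{Blow-ups.} These multiply $\Phi_C$ by a Gaussian in a new variable $x_0$. By the definition of $c_\pm$, it is equivalent to $e^{\pm x_0\cdot x_0/2}$.

\emph{Circle moves.} First take $G=1$, and consider the zero-framed core of $H_1$ together with a zero-framed meridian of it. Let $\kappa(x_0,x_1,a)$ be the integrand of this link, where $a$ is the parameter of the hole. Its strut part is $x_0\cdot x_1+x_0\cdot a$. Sliding $\mathcal O$ over the meridian shows that surgery gives the zero-framed unknot in $S^3$. Link relations are trivial for one color, so \eqref{eq.hopf} gives $I=1$. That is,
\[
\kappa\sim e^{x_0\cdot x_1+x_0\cdot a}.
\]
Now let $C'=C\cup C_0\cup C_1$, with $C_1$ next to the base point of $C_0$. Then $\Phi_{C'}=\langle\kappa,\Phi_0(x,\partial a,v)\rangle$. Here $\Phi_0$ is the integrand of $C\cup C_0$, with the normalizing constant of $C$, and with the two copies of $\nu$ already present in $\kappa$ removed from $C_0$. So $\Phi_0|_{\partial a=0}=\Phi_C$, and
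\[
\Phi_{C'}\sim e^{x_0\cdot x_1}\,\Phi_0(x,x_0,v).
\]
For the new strut part $Q'$ we have $p'_{x_1}=x_0$. Modulo $x_0$ we have $p'_i\equiv p_i$ and $w'\equiv w$, and $p'_{x_0}$ is $x_1$ plus a linear form in $x$ and $v$. Hence $Q'$ is $K$-regular exactly when $Q$ is, and $\mu_K$ is unchanged by \eqref{eq.mu}. Elementary operations reduce $W'$ to the sum of $W$ and a hyperbolic plane, so $[W]$ is unchanged.

A graph with an $x_0$-leg and no $x_1$-leg, multiplied by $e^{Q'}$, is a total $x_1$-derivative. So we may set $x_0=0$ in any strutless factor that does not involve $x_1$. This turns the strutless part of $\Phi_0$ into that of $\Phi_C$. It also shows that the total derivatives for $Q$ give total derivatives for $Q'$. Therefore $\Phi_{C'}\sim e^{Q'}y_K(C)(w')$.
\end{proof}

Take $G=1$, so that $d=0$ always. Every string link $X$ is obtained by surgery on a link in $H_g$, with no auxiliary holes. It follows that $I_X:=I_C$ is independent of the presentation and has no auxiliary legs.

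\section{The invariant of a pure braid}\label{sec.braids}

\subsection{An acyclic group containing $G$}

Let $A=A(G)$ be the semidirect product of the group of functions $\Q\to G$ with bounded support by the group of permutations of the set $\Q$ with bounded support. This is the cone of Kan and Thurston. It is functorial in $G$, and it is acyclic \cite[Section 3]{KT}. We embed $G$ as the functions supported at $0$.

\begin{lemma}\label{lem.descent}
\begin{itemize}
\item[\rm(a)] The map $\A(\star_S;\Q G)\to\A(\star_S;\Q A)$ is injective.
\item[\rm(b)] Its image consists of the elements whose two images in $\A(\star_S;\Q[A*_GA])$ agree.
\end{itemize}
\end{lemma}

\begin{proof}
Consider labelings of a connected graph by a group, modulo Vertex Invariance. If the graph has legs, these are the homomorphisms from its fundamental groupoid, based at the legs. If it has none, they are the conjugacy classes of homomorphisms from its fundamental group. The graphs in an AS or IHX relation have canonically the same labelings.

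The labelings by $G$ inject into those by $A$. This is clear if there are legs. Otherwise, suppose that $a\in A$ conjugates a nontrivial subgroup of $G$ into $G$. Then the permutation part of $a$ fixes $0$, so $a$ acts on that subgroup as an element of $G$ does. It follows that the connected part splits as
\[
\A^c(\Q A)=\A^c(\Q G)\oplus O,
\]
where $O$ is spanned by the labelings that do not come from $G$.

Folding $A*_GA$ onto $A$ shows that the labelings by each copy of $A$ inject into those by $A*_GA$. A labeling that comes from both copies comes from $G$. With legs, this holds because the copies meet in $G$. Without legs, the image group fixes two distinct vertices of the Bass--Serre tree, hence an edge at the first vertex. It is then conjugate into $G$ within the first copy.

So $\A^c(\Q G)\oplus O\oplus O$ embeds in $\A^c(\Q[A*_GA])$. The full spaces are the completed symmetric algebras on their connected parts, and both statements follow.
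\end{proof}

\subsection{Presentations of braids are regular}

\begin{lemma}\label{lem.K}
There is a matrix $K$ over $\Q F_N$, with $\e K=0$, such that $W_{\psi(K)}=W^+$ for every $(C,\psi)$. Its $(j,k)$ entry depends only on $t_j$, $t_k$ and the relative order of $j$ and $k$. If $C$ presents a $G$-braid, then $W^+$ is invertible over $\Z G$.
\end{lemma}

We call $K$, and also its image under $\psi$, the \emph{intersection matrix} of the holes.

\begin{proof}
In $W^+-(W^+)^*$, each crossing is counted with a sign that depends only on the projection. So this is the matrix of equivariant intersection numbers of the lifts of the projected curves to the $G$-cover of $D_N$.

Retract $D_N$ to two roses with petals $t_j$, based at nearby points of the boundary. Let $\iota$ be the matrix of equivariant intersections of their petals, which is the homotopy intersection form of \cite{Tu}. The lift of $C_i$ is homologous to the chain given by the $i$th row of $J$. Hence $W^+-(W^+)^*=J\psi(\iota)J^*$, and $K=-\iota/2$ has the required property. The entry $\iota_{jk}$ can be computed in the disk with only the holes $j$ and $k$. We have $\e\iota=0$ because $D_N$ is planar.

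The module $H_1(H_N\smallsetminus C,D_N\times\{0\};\Z G)$ is free on the meridians of $C$. Pushing the longitudes straight down shows that their classes are the rows of $W^+$. So these rows present $H_1(X_C,D_N\times\{0\};\Z G)$. For a stabilized braid this module vanishes, so $W^+$ has a left inverse. The same argument with $D_N\times\{1\}$ shows that $(W^+)^*$ has a left inverse.
\end{proof}

\subsection{Descent}

\begin{proposition}\label{prop.braid}
For a $G$-braid $B$ there are $y_B\in\A(\star_w;\Q G)$ and a matrix $\mu_B$ over $\Q G$, both indexed by the holes of $B$, with the following property. Let $f\colon G\to G'$ be a homomorphism, and let $C$ be a presentation of the $G'$-braid $f_*B$, with intersection matrix $K$. Then
\[
y_K(C)=f(y_B),\qquad \mu_K(C)=f(\mu_B)\oplus0 .
\]
The pair $(y_B,\mu_B)$ is unique and natural in $G$.
\end{proposition}

\begin{proof}
First let $C,C'$ be two presentations of one braid over any group $P$. Keep their auxiliary holes distinct, and add those of each to the other as idle holes. By Lemma \ref{lem.K}, both are regular over $\Q P$ for the intersection matrix $K$ of all the holes. Over the acyclic group $A(P)$ we have $d(C,C')=0$. So Proposition \ref{prop.inv} and Lemma \ref{lem.descent}(a) show that $y_K$ and $\mu_K$ agree for $C$ and $C'$ over $\Q P$. Each auxiliary hole is idle for one of the two. Hence $y_K$ has no auxiliary legs, and $\mu_K$ vanishes in the auxiliary rows and columns.

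By Lemma \ref{lem.exist}(a), $B$ has a presentation $C_A$ over $A=A(G)$. Its two images over $A*_GA$ present the same braid. By the first paragraph, the two images of $y_K(C_A)$ agree, and so do those of $\mu_K(C_A)$. By Lemma \ref{lem.descent}(b), $y_K(C_A)$ is defined over $\Q G$. So is $\mu_K(C_A)$, since the two copies of $A$ meet in $G$. These are $y_B$ and $\mu_B$.

Given $f$ and $C$, compare $C$ with the image of $C_A$ over $A(G')$, and use Lemma \ref{lem.descent}(a) again. Uniqueness and naturality follow in the same way.
\end{proof}

Let $K_B$ be the intersection matrix of the holes of $B$. Equation \eqref{eq.herm} holds for $(K_B,\mu_B)$, because it holds over $\Q A$. So we may define
\[
\Zbr(B)=\Pi(K_B,\mu_B,y_B)\in\A^0(G).
\]
This is natural in $G$. It equals $1$ for the braid with no strands.

\begin{lemma}\label{lem.blocks}
Let $B_1,\dots,B_r$ be $G$-braids, and let $C$ be a presentation of $B_1\nat\cdots\nat B_r$ over $G$. Then $Z(C)=\Zbr(B_1)\cdots\Zbr(B_r)$.
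\end{lemma}

\begin{proof}
Choose presentations $C_i$ of $B_i$ over $A$, and let $C'$ be their juxtaposition. Let $K'$ be the block sum of their intersection matrices, extended by zero over the auxiliary holes of $C$. Then $C'$ is $K'$-regular over $\Q A$, with data $\prod y_{B_i}$ and $\bigoplus\mu_{B_i}\oplus0$. By Proposition \ref{prop.inv}, the same holds for $C$.

On the holes of $C$, the matrix $K'$ restricts to $K=\bigoplus K_{B_i}\oplus0$, which is defined over $\Q G$. A matrix over $\Q G$ that is invertible over $\Q A$ is invertible over $\Q G$: apply the bimodule projection $\Q A\to\Q G$ to its inverse. So $C$ is $K$-regular over $\Q G$, and it has the same data by Lemma \ref{lem.descent}(a). Now apply Lemma \ref{lem.Pi}.
\end{proof}

\section{The definition of the invariant $\Zrat$}\label{sec.def}

\subsection{Independence of the presentation}

\begin{proposition}\label{prop.indep}
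Let $C$ be a presentation of a $G$-string link $X$. Then $Z(C)$ depends only on $X$. So do $y_0(C)$ and $\mu_0(C)$, after the auxiliary variables are set to zero.
\end{proposition}

\begin{proof}
Let $C'$ be another presentation. By Lemma \ref{lem.exist}(b), there is a presentation $C''$ of the string link with no strands such that $d(C\nat C'',C')=0$. Apply Proposition \ref{prop.inv} with $K=0$, and set the auxiliary variables to zero. All the holes of $C''$ are auxiliary, so it contributes only the factor $Z(C'')$. This factor is $1$ by Lemma \ref{lem.blocks}.
\end{proof}

We may therefore write $Z[X]=Z(C)$ whenever $\theta(X)=0$.

\begin{lemma}\label{lem.insert}
If $\theta(X_1\nat X_2)=\theta(X')=0$, then $Z[X_1\nat X'\nat X_2]=Z[X_1\nat X_2]\,Z[X']$.
\end{lemma}

\begin{proof}
Let $C$ present $X_1\nat X_2$, and let $C'$ present $X'$. Choose a level of the disk between the holes of $X_1$ and those of $X_2$, and draw $C$ so that its strands are vertical there.

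Drill a new hole at this level in a collar of the \emph{left} edge, so that all these strands cross its gluing site. Send its meridian to $1\in G$, call its variable $a$, and call the resulting link $C^\circ$. The string link $X_C$ is a juxtaposition along this level. So drilling at the left or at the right gives the same $G$-string link. Thus $C^\circ$, and $C$ with an idle hole, present the same $G$-string link, in which we do not count the new hole as auxiliary. Set all parameters except $a$ to zero. Proposition \ref{prop.indep} gives
\begin{equation}\label{eq.circ}
\Phi_{C^\circ}\sim z(C)\exp\big(\tfrac12x\cdot Wx+x\cdot J_0a\big),\qquad J_0^*W^{-1}J_0=0 .
\end{equation}

Now insert $C'$ at this level, to the right of the vertical strands of $C$. The result $C''$ presents $X_1\nat X'\nat X_2$. Bracket the vertical strands together. By the cabling property of the Kontsevich integral, the inserted part is obtained from the case of a single vertical strand by taking parallels. Hence
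\[
\Phi_{C''}=\langle\Phi_{C^\circ}(a),\Phi'(\partial a)\rangle,
\]
where $\Phi'$ is the integrand of $C'$ together with one vertical strand, whose legs are colored $\partial a$. That strand has no crossings, so no strut of $\Phi'$ involves $\partial a$. Also $\Phi'|_{\partial a=0}=\Phi_{C'}$.

By \eqref{eq.circ} and Lemma \ref{lem.pair},
\[
\Phi_{C''}\sim z(C)\,e^{x\cdot Wx/2}\,\Phi'|_{\partial a=J_0^*x}.
\]
Integration over $x$ glues the $\partial a$-legs in pairs with the bead $-J_0^*W^{-1}J_0=0$. So $z(C'')=z(C)z(C')$. The matrix of $C''$ is the block sum of those of $C$ and $C'$.
\end{proof}

\subsection{The general case}

\begin{definition}
Given a $G$-string link $X$, use Lemma \ref{lem.exist}(c) to choose a $G$-braid $B$ with $\theta(B)=-\theta(X)$. Put
\[
\Zrat(X)=Z[X\nat B]\;\Zbr(B)^{-1}\in\A^0(G).
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm.2}(a) and (b)]
Let $B'$ be another choice, and let $B''$ be a $G$-braid with $\theta(B'')=\theta(X)$. Apply Lemma \ref{lem.insert} to $X\nat B\nat B''\nat B'$ in two ways:
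\[
Z[X\nat B]\,Z[B''\nat B']=Z[X\nat B']\,Z[B\nat B''].
\]
By Lemma \ref{lem.blocks}, this says that $B$ and $B'$ give the same value of $\Zrat(X)$.

Naturality is clear. Taking the braid with no strands gives (b).

For multiplicativity, let $B_i$ be a choice for $X_i$. Lemma \ref{lem.insert} gives
\[
Z[X_1\nat X_2\nat B_2\nat B_1]=Z[X_1\nat B_1]\,Z[X_2\nat B_2].
\]
It remains to see that $\Zbr(B_2\nat B_1)=\Zbr(B_2)\Zbr(B_1)$. Choose a braid $B_3$ with $\theta(B_2\nat B_1\nat B_3)=0$, and apply Lemma \ref{lem.blocks} once with two blocks and once with three.
\end{proof}

\section{A comparison between $Z$ and $\Zrat$}\label{sec.compare}

\subsection{The Hair map}

Let $G_n=F/\gamma_{n+1}F$, where $\gamma$ denotes the lower central series. This group maps to the units of $\Lhat$ modulo degree $>n$. So there is a map $\Hair_n$ from $\A^0(G_n)$ to graphs with $H$-colored legs, modulo graphs with more than $n$ legs.

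We must check that $\chi$ vanishes on $K_1(\Q G_n)$. The group $G_n$ is poly-infinite-cyclic. By induction on the twisted Bass--Heller--Swan formula \cite{FH}, $K_1(\Q G_n)$ is generated by $\Q^\times$ and $G_n$. The logarithm of a group element is a Lie series. Its commutator terms have zero trace, and a wheel with one leg vanishes by AS. This proves the claim. It also shows that $\Hair_\rho$ is well defined, since modulo graphs with more than $n$ legs it factors through $\Hair_n$.

\begin{lemma}\label{lem.hair}
Let $C$ present a $G_n$-string link $X$ whose meridians map to $t_1,\dots,t_g$. Then $I_X(h)\equiv\Hair_nZ(C)$ modulo graphs with more than $n$ legs.
\end{lemma}

\begin{proof}
For each hole, choose a Lie series $k_j\in\Lhat$ such that $e^{k_j}$ lifts the image of its meridian in $G_n$. For the holes of $X$ take $k_j=h_j$. Since $I_C=I_X$ has no auxiliary legs,
\[
I_X(h)=I_C(k).
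\]
The right side is the \AA rhus integral of the integrand with $e^{k_j}$ at the $j$th gluing site. Modulo graphs with more than $n$ legs colored by $H$, that integrand is the image of $\Phi_C|_{v=0}=e^{x\cdot Wx/2}Y$ under $\Hair$. Integration preserves the number of $H$-colored legs.

Write $W=\e W+(W-\e W)$. The integral glues the $x$-legs with $-(\e W)^{-1}$. Closed chains of the struts $W-\e W$ sum to $\exp(-\frac12\chi(W))$. Open chains sum to the bead $-W^{-1}$. This is the computation of \cite[Appendices B and E]{GK}, and the result is $\Hair_nZ(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}(c)]
The map $\rho$ gives compatible homomorphisms $G\to G_n$. Igusa and Orr proved that $H_3(F/\gamma_{2k}F)\to H_3(F/\gamma_kF)$ is zero \cite{IO}. So $\theta(X)$ vanishes in every $H_3(G_n)$, and $X$ has a presentation $C_n$ over $G_n$. By (a) and (b), the image of $\Zrat(X)$ in $\A^0(G_n)$ is $Z(C_n)$. Lemma \ref{lem.hair}, for all $n$, gives $I_X(h)=\Hair_\rho\Zrat(X)$. Now use \eqref{eq.hopf}.
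\end{proof}

\subsection{Algebraic beads}\label{sub.alg}

Put $a_i=t_i-1$. Consider $k$ noncommutative polynomial equations in $a_1,\dots,a_g$ and unknowns $u_1,\dots,u_k$, with rational coefficients and no constant terms. Suppose that the $k\times k$ matrix of coefficients of the monomials $u_j$ is invertible. Then the system has a unique solution in $\Lhat$ without constant terms. A series is \emph{algebraic} if, up to a constant, it is a component of such a solution.

Sums, products and inverses of units are obtained by adding one unknown and one equation. So the algebraic series form a local subring $\Lalg\subset\Lhat$. In particular, a matrix over $\Lalg$ with invertible constant term is invertible over $\Lalg$.

For a string link $X$, Stallings' theorem \cite{St} shows that $F\to\pi_1X$ is an isomorphism on all nilpotent quotients. This gives a homomorphism $\rho\colon\pi_1X\to\hat F$ that fixes the meridians.

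\begin{lemma}\label{lem.alg}
$\rho(\pi_1X)\subset\Lalg$.
\end{lemma}

\begin{proof}
Build $X$ from $D_g\times\{0\}$ with $1$-handles and $2$-handles. Since the relative homology vanishes,
\[
\pi_1X=\langle t_1,\dots,t_g,b_1,\dots,b_k\mid r_1,\dots,r_k\rangle,
\]
where the matrix of exponent sums of the $b_j$ in the $r_l$ is unimodular. Take as unknowns $t_i^{-1}-1$, $b_j-1$ and $b_j^{-1}-1$. The equations $t_it_i^{-1}=1$, $b_jb_j^{-1}=1$ and $r_l=1$ form a system of the required kind.
\end{proof}

\subsection{Unitary weight systems}\label{sub.weights}

Give $\mathfrak u(n)$ a positive definite invariant form. A graph with $H$-colored legs defines a real polynomial on $\mathfrak u(n)^g$, and disjoint union becomes multiplication. A link relation gives a sum of derivatives along the conjugation action on one variable. So averaging over independent conjugations of $h_1,\dots,h_g$ gives a map defined on $\A(\circledast_H)$.

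Link relations are homogeneous in the number of legs and in the number of trivalent vertices. Hence $\A(\circledast_H)$ is graded by the number of legs and by the Euler characteristic.

\begin{proof}[Proof of Theorem \ref{thm.1}]
Represent $L$ by a zero-framed string link $X$.

Assume (a). Then $\rho$ kills the longitudes, so it factors through $G=\pi_1\hat X$. Apply Theorem \ref{thm.2}(c) to the tautological $G$-structure on $X$. By Lemma \ref{lem.alg} and the universal property of $R_G$, the image of $R_G$ lies in $\Lalg$. This proves (b) and the last assertion. Clearly (b) implies (c).

Suppose that (a) fails, and let $k$ be the least length of a nonzero Milnor invariant. By \cite{HM}, and \cite{Mo} for homology balls, $Z(M,L)$ has a group-like representative whose tree part begins with a nonzero combination $\mathsf t$ of trees with $k$ legs. The part of $Z(M,L)$ with Euler characteristic $2$ and $2k$ legs is then $\mathsf t^2/2$; compare \cite{HMe}.

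Some derivative $\partial\mathsf t/\partial h_i$ is a nonzero Lie polynomial. It is not an identity of $\mathfrak u(n)$ for large $n$. So $\mathsf t$ defines a nonzero real polynomial, and the average of its square is nonzero. Thus $Z(M,L)$ has a nonzero part of positive Euler characteristic, and (c) fails.
\end{proof}

\begin{remark}
The algebraic elements of $\hat F$ form a group $G$ that does not depend on the link. For this $G$, Theorem \ref{thm.2} gives an invariant of all string links with vanishing Milnor invariants, with values in a single group $\A^0(G)$.
\end{remark}

\begin{remark}\label{rem.parafree}
If the Milnor invariants vanish, then $\rho(\pi_1X)$ is a finitely generated parafree group. By \cite[Theorem 1.1]{SP}, such a group has cohomological dimension at most $2$. Granting this, $X$ has a presentation over $\rho(\pi_1X)$. Theorem \ref{thm.1} then follows from Lemma \ref{lem.hair} and \eqref{eq.hopf}, without Sections \ref{sec.braids} and \ref{sec.def}.
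\end{remark}

\section{A link with no rational form}\label{sec.example}

The link relations identify a great many series. To prove Theorem \ref{thm.3}, it is therefore not enough to exhibit one form with irrational beads. We need a property shared by all forms.

\subsection{The link}

Let
\[
G=\langle t_1,t_2,b\mid t_2=b^2t_1b^{-1}t_1^{-1}\rangle,
\]
a free group on $t_1$ and $b$. Map the meridians of $H_3$ to $t_1,t_2,b$.

Let $U\subset H_3$ be the boundary of the third gluing site times $[0,1]$, pushed into the interior, with framing zero. Let $C_0$ be a framed knot, lying further inside, that represents the relator $t_2^{-1}b^2t_1b^{-1}t_1^{-1}$. This word becomes $b$ when $t_1=t_2=1$. So after crossing changes of $C_0$ with itself, we may assume that $C=C_0\cup U$ is a Hopf link in $S^3$. Surgery on $C$ gives $S^3$. Let $L$ be the image of the first two components of $\mathcal O$.

Put dots on $U$ and on these two components, and attach a $2$-handle along $C_0$. The resulting $4$-manifold has fundamental group $G$, and its boundary is zero surgery on $L$. So the group of $L$ maps onto $G$, and $L$ is a homology boundary link. The handles $U$ and $C_0$ cancel to give the $4$-ball, so $L$ is slice.

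In $X_C$ the third longitude is parallel to $U$, so it bounds a disk. Hence $X_C=X\nat H_1$, where $X$ is a string link with closure $L$. Thus $C$ is a presentation of $X$ over $G$.

In the matrix $W$ of $C$, the diagonal entry of $U$ is zero. The entry for $(C_0,U)$ counts the passages of $C_0$ through the third gluing site. Up to sign and multiplication by elements of $G$, it is the Fox derivative
\[
\delta=1+b-b^2t_1b^{-1}.
\]
Let $\rho\colon G\to\hat F$ fix $t_1$ and $t_2$, and send $b$ to the unique solution of the relation. By Theorem \ref{thm.2}, $Z(S^3,L)$ has a $\Lalg$-form whose matrix is
\[
T_0=\operatorname{diag}(\delta,\bar\delta).
\]

\subsection{A plane curve attached to a form}

The coefficients of an algebraic series grow at most exponentially, by the method of majorants. So a matrix $T$ over $\Lalg$ can be evaluated in any unitary representation $E$ of $F$ with $\|t_i-1\|$ small, and the required bound does not depend on $\dim E$. Put
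\[
D_T(E)=\big|\det\big((\e T)^{-1}E(T)\big)\big| .
\]
This is multiplicative under direct sums, and $D_T(E^*)=D_T(E)$.

For small real $\alpha,\beta$, put $s=e^{i\alpha}$ and $\omega=e^{i\beta/2}$. Let $S$ be the character $t_1\mapsto s$, $t_2\mapsto1$. For $0\le c\le1$, let $E_c$ be the representation on $\C^2$ with
\[
t_1=\operatorname{diag}(s,1),\qquad t_2=1+(\omega^2-1)uu^*,\qquad u=(\sqrt c,\sqrt{1-c})^{\mathsf T}.
\]
Define
\[
\sx_T(c)=\frac{c}{D_T(E_c\otimes S^*)},\qquad \sy_T(c)=\frac{1-c}{D_T(E_c)} .
\]

\begin{lemma}\label{lem.curve}
Let $T$ and $T'$ be the matrices of two $\Lalg$-forms of the Kontsevich integral of a two-component link. For all small $\alpha,\beta$, the arcs $(\sx_T,\sy_T)$ and $(\sx_{T'},\sy_{T'})$ have the same image in $\mathbb R^2$.
\end{lemma}

\begin{proof}
The part of \eqref{eq.form} with Euler characteristic zero is $\nu(h_1)\nu(h_2)\exp(-\frac12\chi(T))$. Apply the weight system of Section \ref{sub.weights}. The factors $\nu(h_i)$ give class functions, which we cancel. The remaining factor gives the Taylor series of $D_T(\Ad)^{-1/2}$. So the average of this function over the conjugacy class of $h_2$ is the same for $T$ and $T'$, near the origin.

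Let $p,q\ge0$ and $n=p+q+2$. Take $h_1$ to be $i\alpha$ times a projection $P$ of rank $p+1$. Take $h_2=i\beta\,uu^*$, where $u$ is uniformly distributed on the unit sphere of $\C^n$. Then $c=|Pu|^2$ has density proportional to $c^p(1-c)^q$. The representation $t_j=e^{h_j}$ on $\C^n$ is $E_c\oplus S^{\oplus p}\oplus\mathbf 1^{\oplus q}$. Decomposing its endomorphisms gives
\[
D_T(\Ad)^{-1/2}=D_T(E_c\otimes E_c^*)^{-1/2}\,D_T(E_c\otimes S^*)^{-p}\,D_T(E_c)^{-q}\,D_T(S)^{-pq}.
\]
Up to a constant that depends only on $p$ and $q$, the average is therefore
\begin{equation}\label{eq.moments}
D_T(S)^{-pq}\int_0^1\sx_T(c)^p\,\sy_T(c)^q\;D_T(E_c\otimes E_c^*)^{-1/2}\,dc .
\end{equation}
This is real analytic in $(\alpha,\beta)$ on a square that does not depend on $p$ and $q$. So it agrees with the same expression for $T'$ on a fixed square.

The case $p=q=\beta=0$ gives $D_T(S)=D_{T'}(S)$. The integrals in \eqref{eq.moments} then agree for all $p$ and $q$. They are the moments of a positive measure whose support is the arc. Compactly supported measures with the same moments are equal, so the supports coincide.
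\end{proof}

\subsection{The curve of the example}

\begin{proof}[Proof of Theorem \ref{thm.3}]
Suppose that $Z(S^3,L)$ has a $\Lrat$-form, with matrix $T$. Fix small $\alpha,\beta>0$. For $0<c<1$, a diagonal conjugation makes the matrix entries of $E_c$ polynomial in $c$. So $\sx_T^2$ and $\sy_T^2$ are rational functions of $c$. Write $\sx,\sy$ for the functions of $T_0$. By Lemma \ref{lem.curve}, the arc $(\sx^2,\sy^2)$ lies on a rational plane curve. We show that it does not.

\emph{A cubic.} In a representation close to the trivial one, $b$ is the unique solution of the relation close to $1$. By uniqueness, $b$ is unitary, and it is the same matrix in $E_c$ and in $E_c\otimes S^*$. Its determinant is $\omega^2$. Write $b=\omega B$ with $B\in SU(2)$, and let $\zeta=\xi+i\eta$ be the top left entry of $B$. Since $B^2=2\xi B-1$,
\[
\omega^{-1}t_2=2\xi\,Bt_1B^{-1}t_1^{-1}-t_1B^{-1}t_1^{-1}.
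\]
Put $\gamma=\cos(\beta/2)$ and $k=|1-s|^2$, so that $0<k<1$. The top left entries give
\[
\gamma+i(2c-1)\sin(\beta/2)=\zeta+2\xi(\bar s-1)(1-|\zeta|^2).
\]
The real and imaginary parts are
\begin{align}
\xi\big(1-k+k(\xi^2+\eta^2)\big)&=\gamma,\label{eq.cubic}\\
(2c-1)\sin(\beta/2)&=\eta-\cot(\alpha/2)\,(\xi-\gamma).\label{eq.c}
\end{align}
Let $\mathcal E$ be the complex projective cubic \eqref{eq.cubic}. It is a double cover of the $\xi$-line, branched at $0$ and at the roots of $k\xi^3+(1-k)\xi-\gamma$. This polynomial has one simple real root, which is nonzero, and two nonreal roots. So $\mathcal E$ has genus one. It meets the line at infinity transversely in three points: the point $\infty_0$ where $\xi=0$, and the two points where $\eta/\xi=\pm i$.

\emph{The two functions.} For a scalar $\lambda$ we have
\[
\det(1+b-\lambda b^2t_1b^{-1})=\det\big(1+b(1-\lambda t_1)\big).
\]
Take $\lambda=\bar s$ and $\lambda=1$. Since $D_{T_0}(E)=|\det E(\delta)|^2$, we obtain
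\[
\sx=\frac{c}{\big(1+(1-s)\bar\omega\zeta\big)\big(1+(1-\bar s)\omega\bar\zeta\big)},\qquad
\sy=\frac{1-c}{\big(1+(1-s)\omega\zeta\big)\big(1+(1-\bar s)\bar\omega\bar\zeta\big)}.
\]
With $\bar\zeta=\xi-i\eta$ and $c$ given by \eqref{eq.c}, these are rational functions on $\mathcal E$.

They have no common zero in the affine part, since one would have $c=0=1-c$ there. At the points $\eta/\xi=\pm i$, the numerators have simple poles and the denominators have at most simple poles. So neither function vanishes there. At $\infty_0$ the numerators have simple poles and the denominators have double poles. Thus $\infty_0$ is the only common zero of $\sx$ and $\sy$, and it is a simple zero of each.

\emph{The contradiction.} The image of $\mathcal E$ under $(\sx^2,\sy^2)$ is an irreducible curve. It shares an infinite arc with a rational curve, so it is rational. By L\"uroth's theorem, $\C(\sx^2,\sy^2)=\C(f)$ for some function $f$ on $\mathcal E$, and we may assume that $f(\infty_0)=0$.

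Every zero of $f$ is a common zero of $\sx^2$ and $\sy^2$. So $f$ vanishes only at $\infty_0$, and to order at most $2$. On a curve of genus one, the functions with at most a double pole at one point form a space of dimension $2$. Here that space is spanned by $1$ and $1/\xi$. Hence $1/f$, and with it $\sx^2$, is a function of $\xi$ alone.

But the two points $(\xi,\eta)=(\gamma,\mp\sin(\beta/2))$ lie on $\mathcal E$. By \eqref{eq.c} they have $c=0$ and $c=1$. The denominator of $\sx$ is nonzero at both, because $|\zeta|=1$ and $|1-s|<1$. So $\sx$ vanishes at the first and not at the second, although $\xi$ is the same. This contradiction shows that $L$ has no $\Lrat$-form. The last assertion of the theorem follows from \cite[Theorem 14]{GK}.
\end{proof}

\end{document}
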